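\documentclass[oneside,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Can}{{}^\omega 2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Bor}{\mathsf{Bor}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DCR}{\mathsf{DC}(\mathbb{R})}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\PC}{\textup{\textbf{PC}}}
\newcommand{\BC}{\textup{\textbf{$\sigma$-BC}}}
\newcommand{\rk}[1]{\|#1\|}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\nsq}{\not\sqsubseteq}
\newcommand{\lc}{\leq_{\mathsf c}}
\newcommand{\conc}{{}^\smallfrown}

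\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sets of reductions closed under pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motto Ros proved under $\AD+\DCR$ that every good Borel reducibility induces a
Wadge-like or a Lipschitz-like hierarchy. We determine the hierarchy induced by
any Borel set of reductions closed under pairing: it is described by two
ordinals, and the two known hierarchies correspond to the values $(1,1)$ and
$(\omega_1,\omega_1)$. The main part of the analysis holds for arbitrary
non-Borel reductions too. We also prove the original dichotomy without the
$\sigma$-boundedness condition, and show that uncountably many other
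hierarchies occur, so that the dichotomy does not extend to all Borel sets of
reductions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{set of reductions} is a family $\F$ of functions from the Baire space
$\RR={}^\omega\omega$ to itself which is closed under composition, is a
surjective image of $\RR$, and contains the set $\L$ of nonexpansive functions.
It compares sets of reals by letting $A\leq_\F B$ when $A=f^{-1}(B)$ for some
$f\in\F$. Under $\AD+\DCR$ the resulting degrees are arranged in well-ordered
levels, each consisting of one selfdual degree or of a nonselfdual pair. To
describe the hierarchy one must therefore count selfdual degrees. Enumerate the
nonselfdual pairs in increasing order, and for $\alpha>0$ let the
\emph{$\alpha$-th block} consist of the selfdual degrees lying below the
$\alpha$-th pair and above all the earlier pairs. Let $\ell_\F(\alpha)$ be its
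order type. We say that the hierarchy has \emph{shape} $(a,b)$ if
\[
\ell_\F(\alpha)=\begin{cases}
a&\text{if $\alpha$ is a successor},\\
b&\text{if }\operatorname{cof}(\alpha)=\omega,\\
0&\text{if }\operatorname{cof}(\alpha)>\omega.
\end{cases}
\]
The set $\W$ of continuous functions gives the shape $(1,1)$, called
\emph{Wadge-like}, and $\L$ gives the shape $(\omega_1,\omega_1)$, called
\emph{Lipschitz-like} \cite{wadge,vanwesep}.

Andretta and Martin \cite{am} showed that the set $\Bor$ of Borel functions is
Wadge-like, Andretta \cite{andretta} did the same for the $\bD^0_2$-functions,
and Motto Ros \cite{amenable} for all Borel-amenable reducibilities. Questions 2
and 3 of \cite{amenable} ask what happens, for general $\F$, at limit levels of
uncountable cofinality and after a selfdual degree. The most general answer we
know in the Borel context is the dichotomy theorem of \cite{good}: a \emph{good}
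Borel reducibility, that is one satisfying a countable partitioning condition
(\PC) and a $\sigma$-boundedness condition (\BC), is Wadge-like or
Lipschitz-like. That paper also puts forward the ``na\"ive conjecture'' that
every reasonable Borel set of reductions obeys the dichotomy. Motto Ros
\cite{beyond} treated certain non-Borel reducibilities by means of scales and
uniformization, and in \cite{bad} he studied families not containing $\L$. Kihara
and Selivanov \cite{ks} extended the analysis of the $\bD^0_\xi$-functions to
bqo-valued maps.

We replace the countable closure conditions by a finitary one. Say that $\F$ is
\emph{closed under pairing} if $x\mapsto\pr{f(x),g(x)}$ is in $\F$ whenever
$f,g\in\F$, where reals are paired coordinate by coordinate. Every good Borel
reducibility induces the same preorder as one closed under pairing, so our main
result covers all the hierarchies of \cite{good}.

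\begin{theorem}\label{main}
Assume $\AD+\DCR$, and let $\F$ be any set of reductions closed under pairing.
There are nonzero ordinals $a_\F$ and $b_\F$ with the following properties.
\begin{enumerate}[i)]
\item $\ell_\F(\alpha)=a_\F$ for every successor $\alpha$, and
$\ell_\F(\alpha)=b_\F$ for every $\alpha$ of cofinality $\omega$.
\item If $\F\subseteq\Bor$, the hierarchy has shape $(a_\F,b_\F)$. If
$\F\nsubseteq\Bor$, every limit degree of cofinality $\omega_1$ is selfdual, so
the hierarchy is neither Wadge-like nor Lipschitz-like.
\item If $\F$ is a Borel set of reductions, then either $a_\F=1$ or both $a_\F$
and $b_\F$ have uncountable cofinality.
\end{enumerate}
\end{theorem}

The two ordinals are identified in Theorem \ref{blocks}. Part i) assumes nothing
about the definability of the functions in $\F$, and in particular needs no
scales. Our methods also remove one of the two hypotheses of the original
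dichotomy, without assuming closure under pairing. (Theorem \ref{dichotomy}
weakens the other hypothesis as well in the Lipschitz-like case.)

\begin{theorem}\label{nobc}
Assume $\AD+\DCR$. Every Borel set of reductions satisfying the \PC{} is
Wadge-like or Lipschitz-like.
\end{theorem}

Finally, the new shapes allowed by Theorem \ref{main} do occur. The na\"ive
conjecture fails already for the functions obtained by gluing finitely many
continuous functions along a $\bD^0_2$-partition.

\begin{theorem}\label{examples}
Assume $\AD+\DCR$. Borel sets of reductions closed under pairing induce
uncountably many nonisomorphic hierarchies. These include the shapes $(1,n)$ for
all $1\leq n<\omega$, the shape $(1,\omega_1)$, and shapes $(1,b)$ with
$b>\omega_1$.
\end{theorem}

Section \ref{prelim} fixes notation and lists the results we quote. Section
\ref{gluing} establishes closure properties of nonselfdual degrees and proves
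part ii) of Theorem \ref{main}, given part i). Part i) is proved in Section
\ref{structure}, while part iii) and Theorem \ref{nobc} are proved in Section
\ref{dich}. Section \ref{new} contains the examples.

\section{Preliminaries}\label{prelim}

We work in $\mathsf{ZF}+\AD+\DCR$. Write $\neg A=\RR\setminus A$ and
$\bN_s=\{x\mid s\subseteq x\}$, and put $\bD^0_{\omega_1}=\bD^1_1$. A function
$f$ is in $\L$ if $f(x)(k)$ depends only on $x\restriction(k+1)$, and is a
\emph{contraction} if $f(x)(k)$ depends only on $x\restriction k$. Every
contraction has a fixed point, and composing a contraction with a member of $\L$
on either side gives a contraction. We write $A\lc B$ if a contraction reduces
$A$ to $B$.

Fix a bijection $\pr{\cdot,\cdot}\colon\omega^2\to\omega$ with $\pr{n,k}\geq k$.
For reals put $\pr{x,y}(k)=\pr{x(k),y(k)}$, and denote the inverse maps, which
are in $\L$, by $z\mapsto(z)_0$ and $z\mapsto(z)_1$. Let
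$\pr{f,g}(x)=\pr{f(x),g(x)}$. Put $\pi_n(x)(k)=x(\pr{n,k})$, and let
$\bigotimes_n g_n$ be the function $g$ with $\pi_n\circ g=g_n$ for all $n$. Both
$\L$ and the set of contractions are closed under pairing and under
$\bigotimes$.

We identify a countable partition of $\RR$ with a map $p\colon\RR\to\omega$, its
pieces being the fibers of $p$, and a set with its characteristic function. The
\emph{gluing along $p$} of sets $C_n$ is $\{x\mid x\in C_{p(x)}\}$, and that of
functions $f_n$ is $x\mapsto f_{p(x)}(x)$.

The following notions come from \cite{amenable,good}. Put
$\Delta_\F=\{A\mid A\leq_\F\bN_{\pr0}\}$; this class is closed under complements
and $\F$-preimages. A set of reductions $\F$ is \emph{Borel} if
$\F\subseteq\Bor$ and every $\bN_s$ is in $\Delta_\F$. Its \emph{level} is then
the least $\xi\geq1$ with $\Delta_\F\subseteq\bD^0_\xi$. A family of sets is
\emph{bounded} in $\Delta_\F$ if its members are $\L$-reducible to a single set
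in $\Delta_\F$. The \PC{} says that $\F$ contains all gluings of members of $\L$
along partitions bounded in $\Delta_\F$. The \BC{} says that each $f\in\F$ pulls
countable bounded families back to bounded families. For $1\leq\xi\leq\omega_1$,
let $\D_\xi$ be the set of functions under which preimages of $\bD^0_\xi$ sets
are $\bD^0_\xi$, and let $\D^\L_\xi\subseteq\D_\xi$ consist of the gluings of
members of $\L$ along $\bD^0_\xi$-partitions.

Put $\Gamma(A)=\{B\mid B\leq_\L A\}$. We will use three known facts.
\begin{enumerate}
\item[(F1)] The relation $\leq_\L$ is well-founded, and its rank function
satisfies $\rk A=\rk{\neg A}$. If $\rk A\leq\rk B$ then $A\leq_\L B$ or
$A\leq_\L\neg B$, and both hold if $\rk A<\rk B$. For any set of reductions
$\F$, $A<_\F B$ implies $\rk A<\rk B$, and if $A$ is $\F$-nonselfdual then
$\Gamma(A)$ is closed under $\F$-preimages. See \cite{vanwesep} and
\cite[Lemma 2.1, Theorem 3.1]{amenable}.
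\item[(F2)] (Steel--Van Wesep \cite{vanwesep}.) If $A$ is $\L$-nonselfdual, then
$\Gamma(A)$ is closed under continuous preimages.
\item[(F3)] $\D_\xi$ is Wadge-like \cite{amenable}, and it induces the same
preorder as $\D^\L_\xi$ \cite[Theorem 4.8]{good}.
\end{enumerate}
By \cite[Section 3 and Theorem 4.8]{good}, a good Borel reducibility induces the
same preorder as the Lipschitz functions, some $\D^\L_\xi$, or some
$\bigcup_{\nu<\xi}\D^\L_\nu$. All of these are closed under pairing, as claimed
in the introduction.

The $\F$-nonselfdual sets are cofinal for every $\F$. Indeed, given $B$ and a
surjection $j\colon\RR\to\F$, let $X$ code $B$ and the relation $j(a)(x)=y$. The
class of sets which are $\bS^1_1$ in $X$ and $\neg X$ contains $B$, is closed
under $\F$-preimages, and has a universal set. That set is $\F$-nonselfdual.

From now on $(Q,\sq)$ is either $(\{0,1\},=)$ or $(\omega,\leq)$. Put $n^+=1-n$
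in the first case and $n^+=n+1$ in the second. In both cases
\begin{equation}\label{plus}
n^+\nsq m\iff m\sq n.
\end{equation}
We apply $\sq$ and ${}^+$ pointwise to maps $p,q\colon\RR\to Q$, and write
$p\leq_\F q$ if $p\sq q\circ f$ for some $f\in\F$. For $Q=2$ this is reducibility
of sets. For $Q=\omega$ and $\F=\W$ it is the usual comparison of norms
\cite{ems,duparc}. The next two lemmas are standard; see \cite{wadge} and, for
the use of contractions, \cite{bad}.

\begin{lemma}\label{wadge}
Let $p,q\colon\RR\to Q$ and $D\subseteq\RR$. Either some $g\in\L$ satisfies
$p(x)\sq q(g(x))$ for all $x\in D$, or some contraction $\sigma\colon\RR\to D$
satisfies $p(\sigma(y))\nsq q(y)$ for all $y$.
\end{lemma}

\begin{proof}
Players I and II alternately enumerate $x$ and $y$, and II wins if $x\notin D$ or
$p(x)\sq q(y)$. A winning strategy for II gives $g$, and one for I gives
$\sigma$.
\end{proof}

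\begin{lemma}\label{contr}
\begin{enumerate}[a)]
\item $\neg A\lc A$ never holds.
\item If $A$ is $\L$-nonselfdual and $B\in\Gamma(A)$, then $B\lc A$.
\item If $B\lc A$ and $\neg B\lc A$, then $\rk B<\rk A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), consider a fixed point. For b), Lemma \ref{wadge} applied to $\neg A$ and
$A$ gives $A\lc A$. For c), $\rk A\leq\rk B$ would make $\neg A$ $\L$-reducible
to $B$ or to $\neg B$, contradicting a).
\end{proof}

\section{Gluing and nonselfdual degrees}\label{gluing}

Closure under pairing lets us force player I to play inside the graph of a given
function. This observation takes the place of the changes of topology in
\cite{am,good} and of the scales in \cite{beyond}.

\begin{lemma}\label{graph}
Let $\F$ be closed under pairing, $f\in\F$, and $A\nleq_\F B$. Then there is a
contraction $\sigma$ such that $\sigma^{-1}(A)=\neg B$ and $f\circ\sigma$ is also
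a contraction.
\end{lemma}

\begin{proof}
Apply Lemma \ref{wadge} to $\{z\mid(z)_0\in A\}$, $B$ and
$D=\{\pr{x,f(x)}\mid x\in\RR\}$. In the first alternative
$g\circ\pr{\mathrm{id},f}\in\F$ would reduce $A$ to $B$. The contraction given by
the second alternative has the form $\pr{\sigma,f\circ\sigma}$.
\end{proof}

The next lemma is proved by an infinite composition of strategies, in the style
of the Martin--Monk method and of Steel's arguments in \cite{steel}.

\begin{lemma}\label{countable}
Let $A$ be $\L$-nonselfdual and let $\PP$ be a class closed under $\L$-preimages.
If $\Gamma(A)$ is closed under gluing along each set in $\PP$, then it is closed
under gluing along each countable partition with pieces in $\PP$.
\end{lemma}

\begin{proof}
Let $p$ be such a partition and let $C_n\in\Gamma(A)$. The set
\[
\{\pr{x,y}\mid(p(x)=n\wedge x\in C_n)\vee(p(x)\neq n\wedge y\in A)\}
\]
is in $\Gamma(A)$, so a contraction $\tau_n$ reduces it to $A$. For each $x$ the
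equations $y_n=\tau_n(\pr{x,y_{n+1}})$, $n\in\omega$, determine all the digits
$y_n(k)$ by recursion on $k$, and $x\mapsto y_0$ is in $\L$. If $n=p(x)$ then
\[
y_0\in A\iff y_1\in A\iff\dots\iff y_n\in A\iff x\in C_n.\qedhere
\]
\end{proof}

\begin{defin}\label{lambda}
Let $G\neq\emptyset,\RR$ be an $\F$-nonselfdual set of least rank, and put
\[
\Lambda_\F=\Gamma(G)\cap\Gamma(\neg G)=\{B\mid\rk B<\rk G\}.
\]
\end{defin}

Thus $\Lambda_\F$ consists of $\emptyset$, $\RR$ and the sets in the first block.
It contains the clopen sets and is closed under complements and $\F$-preimages.
For $\F=\D_\xi$ or $\F=\D^\L_\xi$ it equals $\bD^0_\xi$.

\begin{proposition}\label{glue}
If $\F$ is closed under pairing and $A$ is $\F$-nonselfdual, then $\Gamma(A)$ is
closed under gluing along countable partitions with pieces in $\Lambda_\F$.
\end{proposition}

\begin{proof}
By Lemma \ref{countable} it suffices to consider the gluing $X$ of two sets
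$C_0,C_1\in\Gamma(A)$ along a set $P\in\Lambda_\F$. We use induction on $\rk P$,
the cases $P=\emptyset,\RR$ being trivial. Otherwise some $f\in\F$ reduces
$\neg P$ to $P$. If $X\notin\Gamma(A)$ then $X\nleq_\F A$, so Lemma \ref{graph}
gives contractions $\sigma$ and $f\circ\sigma$ with $\sigma^{-1}(X)=\neg A$. They
reduce $\sigma^{-1}(P)$ and its complement to $P$, whence
$\rk{\sigma^{-1}(P)}<\rk P$. But $\neg A$ is the gluing of the sets
$\sigma^{-1}(C_i)$ along $\sigma^{-1}(P)$. By induction $\neg A\in\Gamma(A)$, a
contradiction.
\end{proof}

The remaining results of this section also hold under another finitary
hypothesis.

\begin{defin}
A set of reductions $\F$ satisfies the \emph{finite} \PC{} if every $\bN_s$ is in
$\Delta_\F$, and $\F$ contains the gluing of any two members of $\L$ along any
set in $\Delta_\F$.
\end{defin}

A Borel set of reductions with the \PC{} has the finite \PC, since its finite
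$\Delta_\F$-partitions are bounded \cite[Section 3]{good}. So does a Borel set of
reductions closed under pairing, because $\L$ contains the function sending
$\pr{u,\pr{y_0,y_1}}$ to $y_1$ if $u(0)=0$ and to $y_0$ otherwise.

\begin{theorem}\label{limits}
Let $\F$ be closed under pairing or satisfy the finite \PC.
\begin{enumerate}[i)]
\item If $\F\subseteq\Bor$, there is $\xi\leq\omega_1$ such that
$\F\subseteq\D_\xi$ and $\F$ has the same nonselfdual sets as $\D_\xi$. Hence
$\ell_\F(\alpha)=0$ whenever $\operatorname{cof}(\alpha)>\omega$. Under the
finite \PC, $\xi$ is the level of $\F$.
\item If $\F\nsubseteq\Bor$, every limit $\F$-degree of cofinality $\omega_1$ is
selfdual.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\PP=\Delta_\F$ if $\F$ has the finite \PC, and $\PP=\Lambda_\F$ otherwise.
Then $\PP$ contains every $\bN_s$ and is closed under complements and
$\F$-preimages. By Lemma \ref{countable} or Proposition \ref{glue}, for every
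$\F$-nonselfdual $A$ the class $\Gamma(A)$ is closed under gluing along countable
partitions with pieces in $\PP$.

i) A complete analytic set is $\F$-nonselfdual, so in both cases $\PP$ consists
of Borel sets. Let $\xi\geq1$ be least with $\PP\subseteq\bD^0_\xi$. By Lemma
\ref{wadge},
\begin{equation}\label{lower}
\bS^0_\nu\cup\bP^0_\nu\subseteq\PP\quad\text{for }1\leq\nu<\xi.
\end{equation}
Every $\bD^0_\xi$ set is a countable disjoint union of basic clopen sets if
$\xi=1$, and of sets in $\bigcup_{\nu<\xi}\bP^0_\nu$ if $\xi>1$
\cite[22.21]{kechris}. In both cases the pieces are in $\PP$. Taking preimages of
such unions gives $\F\subseteq\D_\xi$. It also follows that, for $\F$-nonselfdual
$A$, the class $\Gamma(A)$ is closed under $\D^\L_\xi$-preimages. Now apply (F3).

ii) Some $f^{-1}(\bN_s)\in\PP$ is not Borel. By Lemma \ref{wadge} and Suslin's
theorem, $\PP$ contains the set $\WO$ of codes $w$ for countable ordinals $|w|$.
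Suppose that $A$ is $\F$-nonselfdual and limit of cofinality $\omega_1$. By (F1)
there is an increasing sequence $(\rho_\beta)_{\beta<\omega_1}$ cofinal in
$\rk A$. Consider the following Solovay game. Player I plays $w$, player II plays
codes for $g,h\in\L$, and II wins if $w\notin\WO$ or
\[
g^{-1}(A)=h^{-1}(\neg A)\quad\text{and}\quad\rk{g^{-1}(A)}\geq\rho_{|w|}.
\]
The range of a winning strategy for I would be an analytic subset of $\WO$, hence
bounded, and II could defeat it. So II has a winning strategy
$w\mapsto(g_w,h_w)$. By (F2) and closure under gluing, the set
\[
X=\{\pr{w,x}\mid w\in\WO\wedge g_w(x)\in A\}
 =\{\pr{w,x}\mid w\in\WO\wedge h_w(x)\notin A\}
\]
is in $\Gamma(A)\cap\Gamma(\neg A)$, so $\rk X<\rk A$. But its sections are
$\L$-reducible to it and have ranks cofinal in $\rk A$, a contradiction.
\end{proof}

\section{The structure of the blocks}\label{structure}

In this section $\F$ is an arbitrary set of reductions closed under pairing. Let
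$\Lambda^Q$ be the set of maps $p\colon\RR\to Q$ whose fibers are in
$\Lambda_\F$. It is closed under $p\mapsto p^+$ and under $p\mapsto p\circ f$ for
$f\in\F$. Call $p$ \emph{trivial} if $p\sq n$ for some constant $n$. This means
constant if $Q=2$, and bounded if $Q=\omega$. We will show that the blocks we are
concerned with are copies of the nontrivial part of $(\Lambda^Q,\leq_\F)$.

Fix the index $\alpha$ of a block. If $\alpha$ is a successor, let $Q=2$ and let
$A_0$ and $A_1=\neg A_0$ represent the preceding nonselfdual pair. If
$\operatorname{cof}(\alpha)=\omega$, let $Q=\omega$ and let
$A_0<_\F A_1<_\F\cdots$ be nonselfdual sets cofinal among the preceding pairs. In
both cases
\begin{equation}\label{order}
m\sq n\Rightarrow A_m\in\Gamma(A_n),\qquad
m\nsq n\Rightarrow\neg A_n\in\Gamma(A_m).
\end{equation}
Replace each $A_n$ by $\pi_n^{-1}(A_n)$, which is $\L$-equivalent to it by (F2).
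Lemma \ref{contr}\,b) and the operation $\bigotimes$ then give:
\begin{equation}\label{joint}
\parbox{0.82\textwidth}{if $C_n\in\Gamma(A_n)$ for all $n\in Q$, there is a
single contraction $g$ such that $g^{-1}(A_n)=C_n$ for all $n\in Q$.}
\end{equation}
For $p\in\Lambda^Q$ let $K(p)$ be the class of gluings along $p$ of sets
$C_n\in\Gamma(A_n)$, and put
\[
p^*=\{\pr{x,y}\mid y\in A_{p(x)}\},\qquad \dot p(z)=p((z)_0).
\]
Note that $p^*\in K(\dot p)$.

\begin{lemma}\label{star}
Let $p,q\in\Lambda^Q$ and $B\in K(p)$.
\begin{enumerate}[a)]
\item $\neg B\in K(p^+)$, and $f^{-1}(B)\in K(p\circ f)$ for every $f\in\F$.
\item If $f$ is any function with $p\sq q\circ f$, then $\pr{f,g}$ reduces $B$ to
$q^*$ for some contraction $g$.
\item If $q^*\in K(p)$ then $q\leq_\L p$.
\item $p\leq_\F q$ if and only if $p^*\leq_\F q^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part a) follows from \eqref{order} and (F1).

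b) By \eqref{order} and Proposition \ref{glue}, for each $n$ some
$C_n\in\Gamma(A_n)$ agrees with $B$ on $\{x\mid p(x)\sq n\}$. Let $g$ be given by
\eqref{joint}. Taking $n=q(f(x))$ we get
\[
x\in B\iff x\in C_n\iff g(x)\in A_n\iff\pr{f(x),g(x)}\in q^*.
\]

c) Otherwise there is a contraction $\sigma$ with $q(\sigma(z))\nsq p(z)$ for all
$z$. Since $q^*\in K(p)$, by \eqref{order} and Proposition \ref{glue} there is
for each $m$ a set $C_m\in\Gamma(A_m)$ which agrees with $\neg q^*$ on
$\{z\mid m\nsq p(z)\}$. Let $g$ be given by \eqref{joint}, let $z$ be a fixed
point of $\pr{\sigma,g}$, and put $m=q(\sigma(z))$. Then
\[
z\in q^*\iff g(z)\in A_m\iff z\in C_m\iff z\notin q^*,
\]
which is absurd.

d) If $p\leq_\F q$ then $\dot p\leq_\F q$, and b) gives $p^*\leq_\F q^*$. If
$p^*=f^{-1}(q^*)$ with $f\in\F$, then $p^*\in K(\dot q\circ f)$, and c) gives
$p\leq_\L\dot q\circ f\leq_\F q$.
\end{proof}

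\begin{theorem}\label{blocks}
The map $p\mapsto p^*$ induces an isomorphism between the $\F$-degrees of the
nontrivial members of $\Lambda^Q$ and the $\alpha$-th block. Every set in this
block belongs to $K(p)$ for some $p\in\Lambda^Q$.
\end{theorem}

\begin{proof}
Put $M_0=\bigcup_n\Gamma(A_n)$ and $M=\bigcup_{p\in\Lambda^Q}K(p)$. Both classes
are closed under complements and $\F$-preimages, so they are initial segments of
the hierarchy, and $M_0$ is the part lying below the block. By Proposition
\ref{glue} and Lemma \ref{star}\,c), $p^*\in M_0$ exactly when $p$ is trivial. In
view of Lemma \ref{star}\,d), it remains to prove three claims.

\begin{claim}\label{c1}
Every $B\in M\setminus M_0$ is $\F$-selfdual.
\end{claim}

We have $M_0\subseteq\Gamma(B)$ by (F1). If $B$ were $\F$-nonselfdual,
Proposition \ref{glue} would give $M\subseteq\Gamma(B)$. This is impossible, as
$\neg B\in M$.

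\begin{claim}
Every $B\in M\setminus M_0$ is $\F$-equivalent to some $p^*$.
\end{claim}

By Lemma \ref{star}\,b) there is $p\in\Lambda^Q$ with $B\leq_\F p^*$. Choose one
with $\rk{p^*}$ least. As $p^*\notin M_0$, Claim \ref{c1} gives $h\in\F$ reducing
$\neg p^*$ to $p^*$. Thus $\neg p^*\in K(r)$, where $r=\dot p\circ h$. If
$p^+\nleq_\L r$, then Lemma \ref{wadge} and \eqref{plus} give $r\sq p\circ\rho$
for some contraction $\rho$. Lemma \ref{star}\,b) then gives $\neg p^*\lc p^*$,
which is impossible. Hence $p^+\leq_\L r\leq_\F p$, and we can fix $f\in\F$ with
\[
p^+\sq p\circ f.
\]

Suppose that $p^*\nleq_\F B$. Apply Lemma \ref{graph} with the function
$z\mapsto f((z)_0)$. We obtain a contraction $\sigma$ with
$\sigma^{-1}(p^*)=\neg B$ such that, letting $\tau(y)=(\sigma(y))_0$, both $\tau$
and $f\circ\tau$ are contractions. Put $q=p\circ\tau$. Then $\neg B\in K(q)$, so
$B\leq_\F\neg B\leq_\L q^*$. On the other hand $q^*\in K(\dot q)$ and
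$\neg q^*\in K(\dot q^+)$, while
\[
\dot q(z)=p(\tau((z)_0)),\qquad \dot q^+(z)\sq p(f(\tau((z)_0))).
\]
By Lemma \ref{star}\,b), $q^*\lc p^*$ and $\neg q^*\lc p^*$. So
$\rk{q^*}<\rk{p^*}$, contradicting the choice of $p$.

\begin{claim}
A set $B$ of least rank outside $M$ is $\F$-nonselfdual.
\end{claim}

Let $G$ be as in Definition \ref{lambda}. Let $U$ be the set of reals $u$ such
that
\[
\pi_{2n}(u)\in G\iff\pi_{2n+1}(u)\notin G\qquad\text{for all }n\in Q,
\]
and $\pi_{2n}(u)\in G$ for exactly one $n\in Q$, which we call $e(u)$. If
$h\in\F$ has range in $U$, the fibers of $e\circ h$ are in
$\Gamma(G)\cap\Gamma(\neg G)$, so $e\circ h\in\Lambda^Q$. Conversely, every
$p\in\Lambda^Q$ equals $e\circ h$ for some contraction $h\colon\RR\to U$: reduce
each fiber of $p$ to $G$ and to $\neg G$ by contractions, and apply $\bigotimes$.

Suppose that $f\in\F$ reduces $\neg B$ to $B$. Let I enumerate $\pr{x,x'}$ and II
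enumerate $\pr{u,y}$, and let II win if
\[
x'\neq f(x)\quad\text{or}\quad
\bigl(u\in U\text{ and }(x\in B\iff y\in A_{e(u)})\bigr).
\]
A winning strategy for II, composed with $\pr{\mathrm{id},f}$, gives $h,k\in\F$
such that $h$ has range in $U$ and $B$ is the gluing of the sets $k^{-1}(A_n)$
along $e\circ h$. This contradicts $B\notin M$.

So I has a winning strategy, which is a contraction of the form
$\pr{\sigma,f\circ\sigma}$. Put $C=\sigma^{-1}(B)$. Since the strategy is
winning,
\[
\pr{u,y}\in C\iff y\notin A_{e(u)}\qquad\text{for all }u\in U,\ y\in\RR.
\]
By Lemma \ref{contr}\,c) we have $\rk C<\rk B$, so $C\in K(p)$ for some
$p\in\Lambda^Q$. Choose a contraction $h\colon\RR\to U$ with $p=e\circ h$. By
\eqref{joint} there is a contraction $g$ such that $z\in C\iff g(z)\in A_{p(z)}$
for all $z$. At a fixed point $z$ of $\pr{h,g}$ the displayed equivalence gives
$z\in C\iff g(z)\notin A_{p(z)}$, a contradiction.
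\end{proof}

The ordering $(\Lambda^Q,\leq_\F)$ does not depend on the sets $A_n$. Hence part
i) of Theorem \ref{main} holds, with $a_\F$ the length of the first block and
$b_\F$ the order type of the $\F$-degrees of unbounded maps in $\Lambda^\omega$.
Part ii) now follows from Theorem \ref{limits}.

\section{The dichotomy theorem}\label{dich}

In this section $\F$ is a Borel set of reductions of level $\xi$ with the finite
\PC, not necessarily closed under pairing. By Theorem \ref{limits}, the sets in a
nonempty block of $\F$ form a selfdual $\D_\xi$-degree. We describe this degree by
applying Section \ref{structure} to $\D^\L_\xi$, so that $\Lambda^Q$ consists of
the $\bD^0_\xi$-partitions with values in $Q$. If $\xi=\omega_1$ then
$\Delta_\F=\bD^0_\xi$ by \eqref{lower}. Until Theorem \ref{dichotomy} we assume
$\xi<\omega_1$, except in the following definition.

\begin{defin}
If $\xi=1$, both the \emph{elementary} and the \emph{basic} partitions are the
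maps $x\mapsto x(k)$, $k\in\omega$. If $\xi>1$, a partition $e$ is
\emph{elementary} if for some $1\leq\nu<\xi$ all the fibers $e^{-1}(n)$ with
$n>0$ are $\bS^0_\nu$. It is \emph{basic} if for some such $\nu$ all its fibers
are $\bS^0_\nu$. We say that $\F$ has the \emph{weak} \PC{} if, besides having
the finite \PC, it contains all gluings of members of $\L$ along basic
partitions.
\end{defin}

The next lemma is a version for partitions of the Hausdorff--Kuratowski theorem
and of Wadge's analogue for limit $\xi$ \cite[IV.E.4]{wadge}. We include a proof.

\begin{lemma}\label{generate}
Let $\CC$ be a class of Borel maps $\RR\to\omega$ which contains the constants
and is closed under gluing along elementary partitions. Then $\CC$ contains every
$\bD^0_\xi$-partition $p$.
\end{lemma}

\begin{proof}
Call $X$ \emph{large} if $p$ agrees on $X$ with no member of $\CC$, and suppose
that $\RR$ is large. If $X$ is large and $e$ is elementary, then some
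$X\cap e^{-1}(n)$ is large. For $\xi=1$ we obtain an $x$ such that every
$\bN_{x\restriction k}$ is large, although $p$ is constant near $x$.

For $\xi>1$, cover $\RR$ by sets $P_j\in\bP^0_{\nu_j}$, $\nu_j<\xi$, on which $p$
is constant. Each $P_j$ is a countable intersection of $\bD^0_{\nu_j}$ sets. So
there is a zero-dimensional Polish topology $\tau_j\subseteq\bS^0_{\nu_j}$,
refining the usual one, in which $P_j$ is closed \cite[Lemma 4.3]{good}. Fix a
complete metric $d_j$ for $\tau_j$. Let $e_{j,m}$ be an elementary partition
whose $0$-th piece is $P_j$ and whose other pieces are $\tau_j$-clopen of
$d_j$-diameter at most $2^{-m}$.

Running through all pairs $(j,m)$, choose pieces $V_{j,m}$ of $e_{j,m}$ so that
all finite intersections are large. Since $P_j$ is not large, $V_{j,m}$ is never
the $0$-th piece. Pick $x_k$ in the intersection of the first $k$ chosen pieces.
The sequence $(x_k)$ is Cauchy for every $d_j$, so it converges in every $\tau_j$
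to its usual limit $x$. Then $x\in V_{j,0}\subseteq\neg P_j$ for all $j$, a
contradiction.
\end{proof}

The following uniform boundedness principle is what allows us to do without the
\BC.

\begin{lemma}\label{uniform}
For every $C\in\bD^0_\xi$ there is a $\bD^0_\xi$-partition $r$ with the following
property. If $p\colon\RR\to\omega$ satisfies $p^{-1}(I)\leq_\L C$ for all
$I\subseteq\omega$, then $p=r\circ g$ for some $g\in\L$.
\end{lemma}

\begin{proof}
Enumerate without repetitions the continuous maps $\Can\to\omega$ as
$(\varphi_i)_{i\in\omega}$. For $u\in\RR$ define $\hat u\colon\Can\to\RR$ by
$\hat u(w)(n)=\varphi_{u(n)}(w)$. Cover $\RR$ by sets $P_j$, each contained in
$C$ or in $\neg C$, which are basic clopen if $\xi=1$ and are $\bP^0_{\nu_j}$
with $\nu_j<\xi$ otherwise. For $s\in{}^{<\omega}2$ let $[s]\subseteq\Can$ be the
corresponding cylinder, and put
\[
T_{j,s}=\{u\mid\hat u^{-1}(P_j)\text{ is comeager in }[s]\}.
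\]
This set is clopen if $\xi=1$, and is $\bP^0_{\nu_j}$ otherwise by Montgomery's
theorem \cite[22.22]{kechris}. By the Baire category theorem the $T_{j,s}$ cover
$\RR$. Let $m(u)$ be the length of $s$ for the first pair $(j,s)$, in a fixed
enumeration, with $u\in T_{j,s}$. Then $m$ is a $\bD^0_\xi$-partition, and
$\hat u^{-1}(C)$ is meager or comeager in some cylinder of length $m(u)$. Let
$r(y)$ be the least
\[
n<\pi_0(y)\bigl(m(\pi_1(y))\bigr)\quad\text{such that}\quad\pi_{n+2}(y)\in C,
\]
and let $r(y)=0$ if there is no such $n$. Then $r$ is a $\bD^0_\xi$-partition.

Let $p$ be as in the statement; in particular $p$ is Borel. View $\L$ as the
Polish space of strategies for II. By $\bP^1_1$ uniformization choose, for
$z\in\Can$, functions $g_z\in\L$ with $g_z^{-1}(C)=\{x\mid z(p(x))=1\}$. The map
$z\mapsto g_z$ is continuous on a comeager set $H$, which we may take invariant
under $z\mapsto1-z$. By Talagrand's characterization of comeager sets
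(\cite{talagrand}; see \cite[Theorem 2.2.4]{bj}), there are $t\in\Can$ and a
partition of $\omega$ into consecutive finite intervals $I_k$ such that $H$
contains every $z$ agreeing with $t$ on infinitely many $I_k$. For $w\in\Can$ put
\[
z_w(n)=t(n)+w(k)\bmod 2\qquad(n\in I_k).
\]
Either $z_w$ or $1-z_w$ agrees with $t$ on infinitely many $I_k$, so $z_w\in H$.
Thus $w\mapsto g_{z_w}(x)$ is continuous for each $x$, and equals $\hat u$ for a
unique $u=v(x)$. Since every $g_z$ is in $\L$, so is $v$.

If $p(x)\in I_k$ and $u=v(x)$, then $\hat u^{-1}(C)=\{w\mid w(k)\neq t(p(x))\}$.
This set is neither meager nor comeager in any cylinder of length at most $k$.
Hence $k<m(v(x))$, and so $p(x)<c(m(v(x)))$, where $c(i)=\min I_i$. Take $g\in\L$
such that $\pi_0\circ g$ is constantly $c$, $\pi_1\circ g=v$, and
$\pi_{n+2}\circ g$ reduces $p^{-1}(n)$ to $C$ for each $n$. Then $p=r\circ g$.
\end{proof}

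\begin{proposition}\label{long}
If $\Delta_\F\neq\bD^0_\xi$, the length of every nonempty block has uncountable
cofinality.
\end{proposition}

\begin{proof}
Let $\CC$ consist of the Borel maps $p$ for which there is a
$\bD^0_\xi$-partition $r$ with
\[
\{p\circ f\mid f\in\F\}\subseteq\{r\circ g\mid g\in\L\}.
\]
It contains the constants. Pick $C\in\bD^0_\xi\setminus\Delta_\F$, so that
$\Delta_\F\subseteq\Gamma(C)$ by Lemma \ref{wadge}. If $e$ is elementary, then
every $e^{-1}(I)$ is in $\Delta_\F$: for $\xi>1$ use \eqref{lower}, and for
$\xi=1$ note that it is $\L$-reducible to some $\bN_s$. So the same holds for
$e\circ f$ whenever $f\in\F$, and $e\in\CC$ by Lemma \ref{uniform}. If $r'$ is a
witness for $e$ and $r_n$ is a witness for $p_n\in\CC$, then
\[
r(y)=r_n(\pi_{n+1}(y)),\quad\text{where }n=r'(\pi_0(y)),
\]
is a witness for the gluing of the $p_n$ along $e$. By Lemma \ref{generate},
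$\CC$ contains all $\bD^0_\xi$-partitions.

Now let $B\in K(p)$ lie in a given block, and let $r$ be a witness for $p$. If
$Q=2$, replace $r$ by $\min(r,1)$. By Lemma \ref{star}\,a) and b), every
$\F$-preimage of $B$ is $\L$-reducible to $r^*$. (Part a) applies because each
$A_n$ is $\F$-nonselfdual.) The set
$B'=\{n\conc x\mid n\in\omega,\ x\notin r^*\}$ is Wadge equivalent to
$\neg r^*$, so it lies in the block. As $\neg r^*\lc B'$, we have
$B'\nleq_\L r^*$, and therefore $B'\nleq_\F B$. So the block has no largest
degree. Finally, countably many sets $B_n$ in the block have the upper bound
$\bigcup_n n\conc B_n$ in the same $\D_\xi$-degree.
\end{proof}

\begin{proposition}\label{short}
If $\F$ has the weak \PC, every block has length at most $\omega_1$.
\end{proposition}

\begin{proof}
Consider a block of length at least $\omega_1$. Let $N$ be the class of sets
which are $\F$-reducible to a member of one of its first $\omega_1$ degrees. We
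show that the gluing $X$ of sets $X_n\in N$ along an elementary partition $e$ is
in $N$. Choose $B,C\in N$ in the block with $X_n<_\F B<_\F C$ for all $n$, so
that $X_n\leq_\L B\leq_\L C$. If $\xi=1$, the weak \PC{} gives $X\leq_\F B$.

If $\xi>1$, apply Lemma \ref{wadge} to $X$, $C$ and
$D=\{x\mid e(x)>0\}\in\Delta_\F$. In the second alternative $\neg C$ is the
gluing of the sets $\sigma^{-1}(X_n)\in\Gamma(B)$ along $e\circ\sigma$. This
partition is basic, because $\sigma$ has range in $D$. So
$C\leq_\F\neg C\leq_\F B$, a contradiction. Hence some $g\in\L$ reduces $X$ to
$C$ on $D$. Gluing $g$ on $D$ with an $\L$-reduction of $X_0$ to $C$ on $\neg D$,
we get $X\leq_\F C$.

Now apply Lemma \ref{generate} to the class of Borel $p$ such that $N$ is closed
under gluing along $p$. It follows that $N$ contains $K(p)$ for every
$p\in\Lambda^Q$, and hence contains the whole block.
\end{proof}

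\begin{theorem}\label{dichotomy}
Let $\F$ be a Borel set of reductions of level $\xi\leq\omega_1$ with the finite
\PC.
\begin{enumerate}[i)]
\item If $\Delta_\F=\bD^0_\xi$, then $\ell_\F(\alpha)=1$ for all successor
$\alpha$. If moreover $\F$ has the \PC, it is Wadge-like.
\item If $\Delta_\F\neq\bD^0_\xi$, then $\ell_\F(\alpha)$ has uncountable
cofinality whenever $\alpha$ is a successor or has cofinality $\omega$. If
moreover $\F$ has the weak \PC, it is Lipschitz-like.
\end{enumerate}
\end{theorem}

\begin{proof}
i) Let $B$ and $B'$ lie in a block with successor index. By Theorem \ref{blocks},
$B$ is the gluing of two sets in $\Gamma(A_0)\cup\Gamma(A_1)\subseteq\Gamma(B')$
along a $\bD^0_\xi$ set. So $B\leq_\F B'$ by the finite \PC. Every countable
subfamily of $\bD^0_\xi$ is bounded in it, so the \PC{} gives
$\D^\L_\xi\subseteq\F\subseteq\D_\xi$, and (F3) applies.

ii) Here $\xi<\omega_1$. Combine Theorem \ref{limits} with Propositions
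\ref{long} and \ref{short}.
\end{proof}

Part iii) of Theorem \ref{main} follows at once. Basic partitions are bounded in
$\Delta_\F$, by some $\bN_s$ or by a complete $\bS^0_\nu$ set. Hence the \PC{}
implies the weak \PC, and Theorem \ref{nobc} follows too.

\section{New hierarchies of degrees}\label{new}

For a hierarchy of shape $(a,b)$ the ordinals $a$ and $b$ are isomorphism
invariants, since the nonselfdual pairs are exactly the two-element antichains.
So the next two propositions prove Theorem \ref{examples}.

\subsection{Finitely piecewise continuous functions}

For $1\leq\xi<\omega_1$ let $\E_\xi$ consist of the gluings of finitely many
continuous functions $\RR\to\RR$ along $\bD^0_\xi$-partitions. It is a Borel set
of reductions closed under pairing, and $\Delta_{\E_\xi}=\bD^0_\xi$. Its
hierarchy therefore has shape $(1,b_\xi)$ for some $b_\xi$.

\begin{proposition}
The sequence $(b_\xi)_{1\leq\xi<\omega_1}$ is strictly increasing, with $b_1=1$
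and $b_2=\omega_1$.
\end{proposition}

\begin{proof}
For $\bD^0_\xi$-partitions $p$ and $q$, we have $p\leq_{\E_\xi}q$ exactly when
$p\leq\max_{i\leq k}q\circ g_i$ for some $k$ and some continuous $g_0,\dots,g_k$.
This condition does not mention $\xi$. So for $\xi<\eta$ the ordering which
defines $b_\xi$ embeds in the one which defines $b_\eta$, and we need only find a
strict upper bound for its image.

Let $S$ be $\bS^0_\xi$-complete. Let $q(y)$ be the least $n$ with
$\pi_n(y)\in S$, or $0$ if there is none. This is a $\bD^0_{\xi+1}$-partition,
and every $\bD^0_\xi$-partition equals $q\circ g$ for some contraction $g$. If
$q\leq_{\E_\eta}p$ for a $\bD^0_\xi$-partition $p$, then $q<p'$ everywhere for a
$\bD^0_\xi$-partition of the form $p'=1+\max_{i\leq k}p\circ g_i$. Writing
$p'=q\circ g$ and taking a fixed point of $g$ gives a contradiction. Thus
$b_\xi<b_\eta$.

We have $b_1=1$ because $\E_1=\W$, and $b_2\leq\omega_1$ by Proposition
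\ref{short}. As in Proposition \ref{long}, it remains to show that there is no
$\leq_{\E_2}$-largest $\bD^0_2$-partition $p$. Given such a $p$, put
$r(k\conc y)=\max_{i\leq k}p(\pi_i(y))$. Every $\bD^0_2$-partition is then
$\leq_\W r$. By Lemma \ref{star}\,b), in a block of limit index the set $r^*$ is
Wadge selfdual and $\leq_\W$-largest in its $\D_2$-degree. This is impossible,
since the Wadge successors of a Wadge selfdual set are $\D_2$-reducible to it
\cite[Proposition 5.2]{good}.
\end{proof}

In particular $\E_3$ has selfdual limit degrees of cofinality $\omega_1$, which
cannot happen for good Borel reducibilities \cite[Corollary 4.7]{good}.

\subsection{Finite blocks}

For $m\in\omega$ let $\F_m$ consist of the Borel functions $f$ such that
$\{f(x)\restriction j\mid x\in\bN_s\}$ is finite whenever $s$ has length
$j\leq m$. This is a Borel set of reductions closed under pairing, and
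$\Delta_{\F_m}=\bD^1_1$.

\begin{proposition}
The hierarchy induced by $\F_m$ has shape $(1,m+1)$.
\end{proposition}

\begin{proof}
For an unbounded Borel map $p\colon\RR\to\omega$ let $d(p)$ be the least
$j\leq m$ such that $p$ is bounded on each $\bN_s$ with $s$ of length $j$. Let
$d(p)=m+1$ if there is no such $j$. The values of $d$ are $1,\dots,m+1$, attained
by the maps $x\mapsto x(j-1)$. By Theorem \ref{blocks} it suffices to show that
$p\leq_{\F_m}q$ exactly when $d(p)\leq d(q)$. The forward implication is
immediate from the definition of $\F_m$. For the converse, pick $s$ of length
$d(q)-1$ and points $x_n\in\bN_s$ with $q(x_n)\geq n$. The map
$x\mapsto x_{p(x)}$ reduces $p$ to $q$. It is in $\F_m$, because its first
$d(q)-1$ digits are constant and it has finite range on each $\bN_t$ with $t$ of
length between $d(q)$ and $m$.
\end{proof}

\subsection{The scope of the hypotheses}

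Theorem \ref{dichotomy} yields Lipschitz-like hierarchies not covered by
\cite{good}. For instance, let $\F$ consist of the gluings of finitely many
continuous functions along finite Boolean combinations of open sets. It has level
$2$ and the weak \PC, and $\Delta_\F$ is the algebra generated by the open sets,
so $\F$ is Lipschitz-like. By the list of characteristic sets in
\cite[Section 3]{good}, no good Borel reducibility induces the same preorder.

Closure under pairing cannot simply be omitted from Theorem \ref{main}. Let $\F$
consist of $\L$ together with the Borel functions of finite range. The nontrivial
Borel sets form a single $\F$-degree, while $\leq_\F$ and $\leq_\L$ agree on
non-Borel sets. So $\ell_\F(1)=1$ and $\ell_\F(2)=\omega_1$.

We leave open whether the finite \PC{} can replace closure under pairing in part
i) of Theorem \ref{main}. We have also not computed $\ell_\F(\alpha)$ for
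non-Borel $\F$ and $\alpha$ of uncountable cofinality.

\end{document}
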